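\documentclass[11pt]{article}

\usepackage[top=27mm,bottom=27mm,left=22mm,right=22mm]{geometry}
\usepackage[square,comma,sort&compress,numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\T}{\mathsf T}

\begin{document}

\title{The Tur\'an exponent of cancellative hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hypergraph is $s$-cancellative if the symmetric difference of two edges is never covered by $s$ other edges. Let $C_s(n,r)$ be the largest size of an $s$-cancellative $r$-uniform hypergraph on $n$ vertices, and put $t=\lfloor s/2\rfloor+1$. Liu, Shangguan, and Zhang recently found the asymptotics of $C_s(n,r)$ when $s$ is even and $t$ divides $r$. We determine the exponent without these two assumptions, apart from one residue class: for fixed $s,r\ge2$,
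$$C_s(n,r)=n^{\lceil r/t\rceil-o(1)}$$
whenever $s$ is even or $r\not\equiv1\pmod t$. This disproves a bound suggested by Shangguan and Tamo. The construction is a linear code over the Gaussian integers in which all codewords have the same Hermitian Gram matrix.

In the remaining cases we prove $n^{\lceil r/t\rceil-1/2-o(1)}\le C_s(n,r)=o(n^{\lceil r/t\rceil})$, which shows in particular that $C_3(n,5)$ is not $O(n^2)$. We also show that the first of these cases is equivalent to the $(9,5)$-problem. Thus the formula above cannot hold for all $s$ and $r$ unless a conjecture of Gowers and Long is false.
\end{abstract}

\section{Introduction}

A Tur\'an-type problem asks how many edges an $r$-uniform hypergraph (an \emph{$r$-graph}) on $n$ vertices can have if certain configurations are forbidden; see \cite{Keevash} for a survey. When the answer is $o(n^r)$, the first task is to find its \emph{exponent}, by which we mean a number $\alpha$ such that the answer is $n^{\alpha+o(1)}$.

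The term $o(1)$ cannot always be dropped. Call an $r$-graph \emph{$(v,e)$-free} if no $e$ distinct edges span at most $v$ vertices, and let $f_r(n,v,e)$ be the largest size of such an $r$-graph on $n$ vertices. This function was introduced by Brown, Erd\H{o}s, and S\'os \cite{BES}. Ruzsa and Szemer\'edi \cite{RS} proved that $n^{2-o(1)}\le f_3(n,6,3)=o(n^2)$. Their lower bound comes from Behrend's progression-free sets \cite{Behrend}, and it exceeds the probabilistic deletion bound by a power of $n$.

This paper concerns the exponent of cancellative hypergraphs. An $r$-graph is \emph{$s$-cancellative} if it has no $s+2$ distinct edges $A_1,\ldots,A_s,B,C$ with
$$A_1\cup\cdots\cup A_s\cup B=A_1\cup\cdots\cup A_s\cup C,$$
or equivalently with $B\Delta C\subseteq A_1\cup\cdots\cup A_s$. We write $C_s(n,r)$ for the largest size of an $s$-cancellative $r$-graph on $n$ vertices. Throughout the paper,
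\begin{equation}\label{eq:tk}
t:=\lfloor s/2\rfloor+1\qquad\text{and}\qquad k:=\lceil r/t\rceil .
\end{equation}

\subsection{Cancellative $r$-graphs}

Complete $r$-partite $r$-graphs are $1$-cancellative, so $C_1(n,r)=\Theta(n^r)$. For sharper results in this classical case see \cite{Bollobas,FF,Tolhuizen}. From now on we assume $s\ge2$.

F\"uredi \cite{Furedi} proved that $C_2(n,2k)=\Theta(n^k)$, and Shangguan and Tamo \cite{ST} proved that $C_2(n,2k-1)=n^{k-o(1)}$. For $s,r\ge3$, the latter authors showed that
\begin{equation}\label{eq:ST}
\Omega\Big(n^{\lfloor\frac{2r}{s+2}\rfloor+\frac{2r\bmod(s+2)}{s+1}}\Big)=C_s(n,r)=O(n^k).
\end{equation}
The two exponents agree when $s$ is even and $t\mid r$. In this range Liu, Shangguan, and Zhang \cite{LSZ} recently obtained the asymptotic formula
\begin{equation}\label{eq:LSZ}
C_{2t-2}(n,tk)=(1+o(1))\binom nk\Big/\binom{tk-1}{k-1}\qquad(t,k\ge2).
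\end{equation}

Outside this range, even the exponent has been open for $s\ge3$. The only exceptions we know of are the trivial case $k=1$ and cases with $k=2$ that follow from known sparse hypergraphs, such as those of \cite{EFR}. For odd $s$, the gap between the exponents in \eqref{eq:ST} grows linearly with $r$. Shangguan and Tamo suggested that the upper bound could be lowered to
\begin{equation}\label{eq:guess}
C_s(n,r)=O\big(n^{\lceil 2r/(s+2)\rceil}\big),
\end{equation}
and asked in particular whether $C_3(n,5)=O(n^2)$.

Our main result shows that the upper bound in \eqref{eq:ST} is the one with the right exponent. Call the pair $(s,r)$ \emph{exceptional} if $s$ is odd and $r\equiv1\pmod t$.

\begin{theorem}\label{thm:main}
Let $s,r\ge2$ be fixed integers such that $(s,r)$ is not exceptional. There is a constant $c=c(s,r)$ such that, for all sufficiently large $n$,
$$n^ke^{-c\sqrt{\log n}}\le C_s(n,r)\le2\binom nk+s+1.$$
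In particular, $C_s(n,r)=n^{\lceil r/(\lfloor s/2\rfloor+1)\rceil-o(1)}$.
\end{theorem}

The new part is the lower bound. It covers every uniformity when $s$ is even. For example, $C_4(n,7)=n^{3-o(1)}$ and $C_3(n,10)=n^{5-o(1)}$, whereas the lower bounds in \eqref{eq:ST} have exponents $12/5$ and $4$.

Theorem~\ref{thm:main} does not give a leading constant, so \eqref{eq:LSZ} remains more precise in its own range. An analogue of \eqref{eq:LSZ} for all parameters would have to settle a well-known problem. Indeed, F\"uredi \cite{Furedi} showed that $C_2(n,3)=\Theta(f_3(n,7,4))$, and it is open whether this is $o(n^2)$.

\paragraph{Proof ideas and relation to earlier work.}
Fix vectors $u_1,\ldots,u_r\in\Z[\ii]^k$. To a $d\times k$ matrix $X$ over $\Z[\ii]$ we attach the edge whose vertices are $Xu_1,\ldots,Xu_r$, taken in $r$ different parts. We keep only the matrices with a prescribed Gram matrix $X^*X=G$, which costs a factor $n^{o(1)}$. For two such matrices $B\ne C$, the matrix $Q=G-B^*C$ is nonzero. On the other hand, if a third edge contains the $i$th vertex of $B$ and the $j$th vertex of $C$, then $u_i^*Qu_j=0$. We show that a cover of the symmetric difference by $s$ edges produces enough of these equations to force $Q=0$ (see Lemmas~\ref{lem:canc} and~\ref{lem:span}).

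Several ingredients have earlier sources. Fixing a quadratic invariant by pigeonholing is Behrend's idea \cite{Behrend}. Gowers and Janzer \cite{GJ} prescribed all inner products in a tuple of real vectors, modelled on a configuration in general position, to solve a generalised Ruzsa--Szemer\'edi problem. Theirs is the closest construction to ours that we know. Alon and Shapira \cite{AS} combined linear codes with Behrend-type sets, and F\"uredi \cite{Furedi} built $2$-cancellative hypergraphs from a linear code whose parameters avoid the zeros of certain determinants.

We add two things. The first is the use of a Hermitian form, which lets us treat $u_j$ and $\overline{u_j}$ as independent variables. The second is Lemma~\ref{lem:span}, which shows that the resulting linear system has full rank for every possible cover.

\paragraph{Related work.}
Constructions with $n^{2-o(1)}$ edges for other forbidden configurations appear in \cite{EFR,GS,KSW}. Wei and Ge \cite{WG} use solution-free sets to obtain bounds of the form $n^{k-o(1)}$ for hash families. Vajpeyi \cite{Vajpeyi} describes, in terms of positive semidefinite forms, which linear patterns are avoided by Behrend's spheres.

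\subsection{The exceptional pairs}

The exceptional pairs are those with $s=2t-1$ and $r=t(k-1)+1$, where $t,k\ge2$. We do not determine their exponent, but we locate it to within $1/2$. We also show that no formula like \eqref{eq:LSZ}, with a positive multiple of $n^k$ as its main term, holds for them.

\begin{theorem}\label{thm:exc}
Let $(s,r)$ be a fixed exceptional pair. There is a constant $c=c(s,r)$ such that
$$n^{k-1/2}e^{-c\sqrt{\log n}}\le C_s(n,r)=o(n^k)\qquad\text{as }n\to\infty.$$
\end{theorem}

For odd $s$ we have $k=\lceil 2r/(s+1)\rceil$. Theorems~\ref{thm:main} and~\ref{thm:exc} therefore answer the questions of Shangguan and Tamo in the negative.

\begin{corollary}
Let $s\ge3$ be odd. The bound \eqref{eq:guess} fails whenever $\lceil 2r/(s+2)\rceil<\lceil 2r/(s+1)\rceil$, and hence for every $r\ge\binom{s+2}2$. In particular, $C_3(n,5)\ge n^{5/2-o(1)}$.
\end{corollary}

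One would like to remove the hypothesis from Theorem~\ref{thm:main} altogether. Our last result identifies an obstacle. The exceptional pairs with $k=2$ are the pairs $(2r-3,r)$ with $r\ge3$.

\begin{theorem}\label{thm:95}
For every fixed $r\ge3$,
$$C_{2r-3}(n,r)=\Theta\big(f_r(n,5r-6,5)\big)=O\big(f_3(n,9,5)\big).$$
In particular, $C_3(n,3)=\Theta(f_3(n,9,5))$.
\end{theorem}

Gowers and Long \cite[Conjecture~4.11]{GL} conjectured that $f_3(n,9,5)=O(n^{2-\epsilon})$ for some $\epsilon>0$. If they are right, then the conclusion of Theorem~\ref{thm:main} is false for every pair $(2r-3,r)$. In any case, finding the exponent of $C_3(n,3)$ would decide their conjecture for $(9,5)$.

The best lower bounds for this problem are recent. Vajpeyi \cite{Vajpeyi} proved $f_3(n,9,5)=\Omega(n^{5/3})$. M\'oricz and Nagy \cite{MN} proved $f_3(n,9,5)=\Omega(n^{1.69})$, and $f_r(n,5r-6,5)=\Omega(n^{5/3+\epsilon_r})$ with $\epsilon_r>0$ for $r\ge4$. By Theorem~\ref{thm:95} these bounds carry over to $C_{2r-3}(n,r)$, so for $k=2$ they improve on Theorem~\ref{thm:exc}.

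\paragraph{Organisation.}
Section~\ref{sec:prelim} collects notation and three known lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:exc} and~\ref{thm:95} in Section~\ref{sec:exc}.

\section{Preliminaries}\label{sec:prelim}

The parameters $s$ and $r$ are fixed, and implicit constants may depend on them. We write $[n]=\{1,\ldots,n\}$ and $\ii=\sqrt{-1}$. Logarithms are natural. Vectors are columns, and $M^\T$ and $M^*$ are the transpose and the conjugate transpose of $M$.

A hypergraph is \emph{linear} if two distinct edges share at most one vertex. Three edges of a linear hypergraph form a \emph{triangle} if they meet pairwise in three different vertices.

Suppose that $\cH$ is $s$-cancellative and $|\cH|\ge s+2$. Then for distinct $B,C\in\cH$, the set $B\Delta C$ is not covered by \emph{at most} $s$ edges of $\cH\setminus\{B,C\}$, because a smaller cover can be padded with further edges. We use this without comment.

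The following cleaning step is standard; see \cite{ST,LSZ}.

\begin{lemma}\label{lem:clean}
Let $1\le\ell\le r$. Every $r$-graph $\cH$ on $n$ vertices has a subhypergraph $\cH'$ with $|\cH'|\ge|\cH|-2\binom n\ell$ and the following properties.
\begin{itemize}
\item[(i)] Every $\ell$-subset of an edge of $\cH'$ lies in at least three edges of $\cH'$.
\item[(ii)] If $B,C\in\cH'$ and $a\ge0$ is an integer, then any set of at most $a\ell$ vertices of $B$ is covered by at most $a$ edges of $\cH'\setminus\{B,C\}$.
\end{itemize}
\end{lemma}

\begin{proof}
While some $\ell$-set lies in exactly one or two edges, delete those edges. Each $\ell$-set is used at most once, so at most $2\binom n\ell$ edges are lost, and (i) holds at the end. For (ii), cover the given set by at most $a$ $\ell$-subsets of $B$. By (i), each of them lies in an edge other than $B$ and $C$.
\end{proof}

\begin{lemma}[Ruzsa and Szemer\'edi \cite{RS}]\label{lem:RS}
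A linear $3$-graph on $n$ vertices with no triangle has $o(n^2)$ edges.
\end{lemma}

The next lemma is due to F\"uhrer and Solymosi \cite{FS} for tripartite $3$-graphs; see \cite[Lemma~2.1]{Vajpeyi} and \cite[Lemma~2.1]{MN} for the general case. We include a proof of the form that we need.

\begin{lemma}\label{lem:five}
Suppose that five edges of a linear $r$-graph with no triangle span at most $5r-6$ vertices. Then they can be labelled $A_1,A_2,A_3,B,C$ so that $A_1\cup A_2\cup A_3$ contains three vertices of $B$ and three vertices of $C$.
\end{lemma}

\begin{proof}
Consider the bipartite incidence graph between the five hyperedges and their vertices. It has $5r$ edges and at most $5r-1$ nodes, so it contains two different cycles. By hypothesis it has no cycle of length $4$ or $6$. Hence each cycle passes through at least four of the five hyperedges, and our two cycles share at least three nodes. Their union therefore contains two nodes joined by three internally disjoint paths.

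Let the paths have lengths $a,b,c$. Any two of these sum to at least $8$, so $a+b+c\ge12$. Counting the edges of the paths at their hyperedge ends gives $a+b+c\le2\cdot5+2$, with equality only if both branch nodes are hyperedges. Thus the branch nodes are hyperedges $B$ and $C$, and $a=b=c=4$. Take $A_1,A_2,A_3$ to be the midpoints of the paths.
\end{proof}

\section{The non-exceptional pairs}\label{sec:main}

\subsection{The lower bound}

We prove the lower bound of Theorem~\ref{thm:main} in a partite form, which will be used again in Section~\ref{sec:exc}.

\begin{proposition}\label{prop:partite}
Let $s,r\ge2$ and suppose that $(s,r)$ is not exceptional. For all sufficiently large $m$, there is an $s$-cancellative $r$-partite $r$-graph with at most $m$ vertices in each part and at least $m^ke^{-O(\sqrt{\log m})}$ edges.
\end{proposition}

If $k=1$, we may take $m$ disjoint edges. So assume $k\ge2$ for the rest of this subsection. We first describe the ways in which a symmetric difference might be covered.

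\begin{definition}[Patterns]\label{def:pattern}
A \emph{pattern} is a tuple $\pi=(Z;S_1,\ldots,S_s;T_1,\ldots,T_s)$ of subsets of $[r]$, each of size at most $k-1$, such that both $Z,S_1,\ldots,S_s$ and $Z,T_1,\ldots,T_s$ partition $[r]$. Empty parts are allowed.

Let $x=(x_1,\ldots,x_r)$ and $y=(y_1,\ldots,y_r)$ be tuples of vectors in $\C^k$. We denote by $\Sigma_\pi(x,y)$ the following linear system in the entries of a complex $k\times k$ matrix $Q$:
\begin{align}
x_j^\T Q=0\quad\text{and}\quad Qy_j&=0&&\text{for }j\in Z,\label{eq:sysZ}\\
x_i^\T Qy_j&=0&&\text{for }v\in[s],\ i\in S_v,\ j\in T_v.\label{eq:sysST}
\end{align}

A tuple $u=(u_1,\ldots,u_r)$ of vectors in $\Z[\ii]^k$ is \emph{admissible} if
\begin{itemize}
\item[(i)] any $k$ of the vectors are linearly independent over $\C$;
\item[(ii)] for every pattern $\pi$, the only solution of $\Sigma_\pi(\overline u,u)$ is $Q=0$.
\end{itemize}
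\end{definition}

\begin{construction}\label{con:H}
Let $u$ be admissible, and let $\cX$ be a finite set of $d\times k$ matrices over $\Z[\ii]$. For $X\in\cX$ put
$$E(X):=\{(j,Xu_j):j\in[r]\}\subseteq[r]\times\Z[\ii]^d,$$
and let $\cH(\cX):=\{E(X):X\in\cX\}$. This is an $r$-partite $r$-graph. By Definition~\ref{def:pattern}(i),
\begin{equation}\label{eq:mds}
|E(X)\cap E(X')|\le k-1\qquad\text{whenever }X\ne X'.
\end{equation}
Since $r\ge k$, it follows that $|\cH(\cX)|=|\cX|$.
\end{construction}

A common Gram matrix is enough to make this hypergraph cancellative.

\begin{lemma}\label{lem:canc}
If there is a matrix $G$ with $X^*X=G$ for every $X\in\cX$, then $\cH(\cX)$ is $s$-cancellative.
\end{lemma}

\begin{proof}
Suppose that $A_1,\ldots,A_s,B,C\in\cX$ are distinct and that
$$E(B)\Delta E(C)\subseteq E(A_1)\cup\cdots\cup E(A_s).$$
Let $Z:=\{j\in[r]:Bu_j=Cu_j\}$. For each $i\notin Z$, choose one index $v$ with $A_vu_i=Bu_i$ and put $i$ in $S_v$. For each $j\notin Z$, choose one index $v$ with $A_vu_j=Cu_j$ and put $j$ in $T_v$. By \eqref{eq:mds}, all these sets have size at most $k-1$, so they form a pattern $\pi$.

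Define
$$Q:=G-B^*C=B^*(B-C)=(C-B)^*C.$$
For $j\in Z$, the last two expressions give $Qu_j=0$ and $u_j^*Q=0$. For $i\in S_v$ and $j\in T_v$, we use $G=A_v^*A_v$ to get
$$u_i^*Qu_j=(A_vu_i)^*(A_vu_j)-(Bu_i)^*(Cu_j)=0.$$
Thus $Q$ solves $\Sigma_\pi(\overline u,u)$, and so $Q=0$ by admissibility. But then
$$(B-C)^*(B-C)=2G-B^*C-C^*B=Q+Q^*=0.$$
The trace of the left-hand side is the sum of the squared moduli of the entries of $B-C$. Hence $B=C$, a contradiction.
\end{proof}

It remains to find an admissible tuple. We first treat one pattern at a time, and we allow $x$ and $y$ to be unrelated. This is the only place where the hypothesis on $(s,r)$ is used.

\begin{lemma}\label{lem:span}
Suppose that $(s,r)$ is not exceptional. For every pattern $\pi$ there are $x,y\in(\C^k)^r$ such that the only solution of $\Sigma_\pi(x,y)$ is $Q=0$.
\end{lemma}

\begin{proof}
Put $h:=k-1\ge1$. By \eqref{eq:tk} and the hypothesis, either
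\begin{equation}\label{eq:hyp}
s=2t-2\ \text{ and }\ r\ge th+1,\qquad\text{or}\qquad s=2t-1\ \text{ and }\ r\ge th+2.
\end{equation}
Let $e_0,e_1,\ldots,e_h$ be the standard basis of $\C^k$, and index the rows and columns of $Q$ accordingly.

List the elements of $S_1$, then those of $S_2$, and so on, and colour the list cyclically with the colours $1,2,\ldots,h,1,2,\ldots$. Since $|S_v|\le h$, no colour occurs twice in one set $S_v$. For $a\in[h]$, let $P_a$ be the set of $v\in[s]$ such that $S_v$ has an element of colour $a$. Define a second colouring from $T_1,\ldots,T_s$ in the same way, and let $R_a\subseteq[s]$ be the corresponding sets.

Both lists have length $r-|Z|$. Hence $P_a$ and $R_a$ have the same size $n_a$, and for every integer $p\ge0$,
\begin{equation}\label{eq:na}
n_a\ge p+1\qquad\text{if}\qquad r-|Z|\ge ph+a.
\end{equation}
Moreover, for all $a,b\in[h]$,
\begin{equation}\label{eq:inter}
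|P_a\cap R_b|\ge n_a+n_b-s.
\end{equation}

In each case below we specify vectors $x(a,v)$ and $y(a,v)$. If $i\in S_v$ has colour $a$ in the first colouring, we set $x_i:=x(a,v)$. If $j\in T_v$ has colour $b$ in the second colouring, we set $y_j:=y(b,v)$. Then every solution $Q$ of \eqref{eq:sysST} satisfies
\begin{equation}\label{eq:ab}
x(a,v)^\T Q\,y(b,v)=0\qquad\text{for all }v\in P_a\cap R_b.
\end{equation}
We refer to \eqref{eq:ab} as the \emph{$(a,b)$-equations}.

\paragraph{Case 1: $Z\ne\emptyset$.}
Put $\rho:=k-|Z|$, so that $1\le\rho\le h$. We have $r-|Z|\ge th+1-|Z|=(t-1)h+\rho$. By \eqref{eq:na}, $n_a\ge t$ for all $a\in[\rho]$.

Take $x(a,v)=y(a,v)=e_a$. For $j\in Z$, let $x_j=y_j$ run through the $|Z|$ basis vectors other than $e_1,\ldots,e_\rho$. By \eqref{eq:sysZ}, all rows and columns of $Q$ with index outside $[\rho]$ vanish. For $a,b\in[\rho]$, \eqref{eq:inter} gives $|P_a\cap R_b|\ge2t-s\ge1$, so $Q_{ab}=0$. Hence $Q=0$.

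\medskip
In the other two cases $Z=\emptyset$. Then \eqref{eq:na} gives $n_1\ge t+1$ and $n_a\ge t$ for every $a$. By \eqref{eq:inter}, for all $a,b\in[h]$,
\begin{equation}\label{eq:basic}
|P_1\cap R_b|\ge2,\qquad|P_a\cap R_1|\ge2,\qquad|P_a\cap R_b|\ge1.
\end{equation}
In both cases we take $x(1,v)=e_1+ve_0$ and $x(a,v)=e_a$ for $a\ge2$.

\paragraph{Case 2: $Z=\emptyset$ and $|P_1\cap R_1|\ge4$.}
Take $y(1,v)=e_1+v^2e_0$ and $y(b,v)=e_b$ for $b\ge2$. The $(1,1)$-equations say that
$$Q_{11}+vQ_{01}+v^2Q_{10}+v^3Q_{00}=0$$
for at least four values of $v$, so these four entries vanish.

Now let $a,b\ge2$ and use \eqref{eq:basic}. The $(1,b)$-equations $Q_{1b}+vQ_{0b}=0$ hold for two values of $v$, so $Q_{1b}=Q_{0b}=0$. The $(a,1)$-equations $Q_{a1}+v^2Q_{a0}=0$ hold for two positive values of $v$, so $Q_{a1}=Q_{a0}=0$. Finally, an $(a,b)$-equation gives $Q_{ab}=0$. Hence $Q=0$.

\paragraph{Case 3: $Z=\emptyset$ and $|P_1\cap R_1|\le3$.}
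By \eqref{eq:inter} we have $2n_1-s\le3$. Since $n_1\ge t+1$, this forces $s=2t-1$ and $n_1=t+1$. Thus $r\ge th+2$ by \eqref{eq:hyp}. If $h=1$, then $n_1=r\ge t+2$, a contradiction. So $h\ge2$, and \eqref{eq:na} gives $n_2\ge t+1$. Therefore $P_1\cap R_1$ and $P_1\cap R_2$ both have at least three elements.

Take
$$y(1,v)=e_1+ve_0,\qquad y(2,v)=e_2+v^{-1}e_0,\qquad y(b,v)=e_b\quad(b\ge3).$$
The $(1,1)$-equations, and the $(1,2)$-equations multiplied by $v$, read
\begin{align*}
Q_{11}+v(Q_{01}+Q_{10})+v^2Q_{00}&=0,\\
Q_{10}+v(Q_{12}+Q_{00})+v^2Q_{02}&=0.
\end{align*}
Each holds for three values of $v$, so all six coefficients vanish. It follows that
$$Q_{00}=Q_{01}=Q_{02}=Q_{10}=Q_{11}=Q_{12}=0.$$

We finish with \eqref{eq:basic}. For $b\ge3$, the $(1,b)$-equations give $Q_{1b}=Q_{0b}=0$, as in Case~2. For $a\ge2$, the $(a,1)$-equations $Q_{a1}+vQ_{a0}=0$ hold for two values of $v$, so $Q_{a1}=Q_{a0}=0$. For $a,b\ge2$, an $(a,b)$-equation now reduces to $Q_{ab}=0$, because $Q_{a0}=0$. Hence $Q=0$.
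\end{proof}

We can now handle all patterns at once, with $x$ equal to the complex conjugate of $y$.

\begin{lemma}\label{lem:adm}
If $(s,r)$ is not exceptional, then an admissible tuple exists.
\end{lemma}

\begin{proof}
The coefficients of $\Sigma_\pi(x,y)$ are polynomials in the $2kr$ coordinates of $x$ and $y$. By Lemma~\ref{lem:span}, some $k^2\times k^2$ minor $F_\pi(x,y)$ of the coefficient matrix is a nonzero polynomial. There are finitely many patterns, so
$$F(x,y):=\prod_\pi F_\pi(x,y)\prod_{1\le j_1<\cdots<j_k\le r}\det(y_{j_1},\ldots,y_{j_k})$$
is a nonzero polynomial.

The substitution $x=\alpha-\ii\beta$, $y=\alpha+\ii\beta$ is an invertible linear change of variables over $\C$. Hence $F(\alpha-\ii\beta,\alpha+\ii\beta)$ is a nonzero polynomial in $(\alpha,\beta)$, and it is nonzero at some point with integer coordinates. At this point, $u:=\alpha+\ii\beta$ satisfies $F(\overline u,u)\ne0$, so $u$ is admissible.
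\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partite}]
Fix an admissible tuple $u$. Let $K=K(s,r)$ be a positive integer such that, for each $j$, the absolute values of the real and imaginary parts of the coordinates of $u_j$ sum to at most $K$. Put
$$d:=\big\lceil\sqrt{\log m}\,\big\rceil,\qquad L:=\left\lfloor\frac{m^{1/(2d)}}{3K}\right\rfloor.$$
Since $m^{1/(2d)}\to\infty$, we have $L\ge m^{1/(2d)}/(6K)$ for large $m$.

There are $L^{2dk}$ matrices $X$ of size $d\times k$ whose entries have real and imaginary parts in $[L]$. For each of them, the Hermitian matrix $X^*X$ is determined by $k^2$ integers of absolute value at most $2dL^2$. By the pigeonhole principle, some set $\cX$ of these matrices has a common Gram matrix and satisfies
$$|\cX|\ge\frac{L^{2dk}}{(5dL^2)^{k^2}}\ge\frac{m^k}{(6K)^{2dk}\,(5d\,m^{1/d})^{k^2}}=m^ke^{-O(\sqrt{\log m})}.$$

By Lemma~\ref{lem:canc}, the $r$-graph $\cH(\cX)$ is $s$-cancellative, and it has $|\cX|$ edges. The coordinates of $Xu_j$ have real and imaginary parts of absolute value at most $KL$. So each part of $\cH(\cX)$ has at most $(3KL)^{2d}\le m$ vertices.
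\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:partite} with $m=\lfloor n/r\rfloor$ and add isolated vertices.
\end{proof}

\begin{remark}
Lemma~\ref{lem:span} is false for every exceptional pair. Take $Z=\emptyset$, and let three of the pairs $(|S_v|,|T_v|)$ be $(k-1,k-1)$, $(k-1,1)$, and $(1,k-1)$. Let $t-2$ of the other pairs be $(k-1,0)$, and let the last $t-2$ be $(0,k-1)$. This pattern gives only $k^2-1$ equations in $k^2$ unknowns.

The proof also needs non-real vectors $u_j$. For $k=2$ and real $u_1,\ldots,u_4$, the four equations $u_i^\T Qu_j=0$ with $(i,j)\in\{(1,2),(2,1),(3,4),(4,3)\}$ always have a nonzero symmetric solution.
\end{remark}

\subsection{The upper bound}

The upper bound holds for all $s,r\ge2$ and is due to Shangguan and Tamo \cite{ST}. We recall their short argument.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
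Suppose that $\cH$ is $s$-cancellative and has more than $2\binom nk+s+1$ edges. Let $\cH'$ be given by Lemma~\ref{lem:clean} with $\ell=k$, so that $|\cH'|\ge s+2$. By part (i) of that lemma, two distinct edges $B,C\in\cH'$ share at least $k$ vertices. Then $B\setminus C$ and $C\setminus B$ have size at most $r-k\le(t-1)k$. By part (ii), $B\Delta C$ is covered by at most $2(t-1)\le s$ other edges, a contradiction.
\end{proof}

\section{The exceptional pairs}\label{sec:exc}

Throughout this section $s=2t-1$ and $r=t(k-1)+1$, where $t,k\ge2$.

\subsection{The lower bound}

Doubling the uniformity moves us out of the exceptional residue class.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:exc}]
We have $2r=t(2k-2)+2$ and $t\ge2$. Hence $(s,2r)$ is not exceptional, and $\lceil2r/t\rceil=2k-1$. Put $m:=\lfloor\sqrt{n/r}\rfloor$. Proposition~\ref{prop:partite} gives an $s$-cancellative $2r$-partite $2r$-graph $\cG$, with parts $V_1,\ldots,V_{2r}$ of size at most $m$, such that
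$$|\cG|\ge m^{2k-1}e^{-O(\sqrt{\log m})}=n^{k-1/2}e^{-O(\sqrt{\log n})}.$$

For an edge $E=\{w_1,\ldots,w_{2r}\}\in\cG$ with $w_j\in V_j$, let
$$\widetilde E:=\{(w_1,w_2),(w_3,w_4),\ldots,(w_{2r-1},w_{2r})\}.$$
These sets form an $r$-graph with $|\cG|$ edges on at most $rm^2\le n$ vertices.

Suppose that $\widetilde B\Delta\widetilde C\subseteq\widetilde A_1\cup\cdots\cup\widetilde A_s$ for distinct $A_1,\ldots,A_s,B,C\in\cG$. If $w\in B\setminus C$, then the pair of $\widetilde B$ that contains $w$ does not belong to $\widetilde C$. So this pair belongs to some $\widetilde A_v$, and $w\in A_v$. The same holds for $w\in C\setminus B$, contradicting the choice of $\cG$. Thus the new $r$-graph is $s$-cancellative.
\end{proof}

\subsection{The upper bound}

We now clean with respect to $(k-1)$-sets instead of $k$-sets.

\begin{lemma}\label{lem:struct}
Let $\cH$ be an $s$-cancellative $r$-graph on $n$ vertices with more than $2\binom n{k-1}+s+1$ edges, and let $\cH'$ be given by Lemma~\ref{lem:clean} with $\ell=k-1$. Then the following hold for all distinct $B,C\in\cH'$.
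\begin{itemize}
\item[(i)] $|B\cap C|\le k-1$.
\item[(ii)] If $|B\cap C|=k-1$, then no edge of $\cH'$ meets both $B\setminus C$ and $C\setminus B$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $|\cH'|\ge s+2$ and $r-k=(t-1)(k-1)$. If $|B\cap C|\ge k$, then by Lemma~\ref{lem:clean}(ii), each of $B\setminus C$ and $C\setminus B$ is covered by at most $t-1$ edges other than $B$ and $C$. This is impossible, so (i) holds.

If $|B\cap C|=k-1$ and $A$ meets both differences, then $A\ne B,C$, and $A$ leaves at most $r-k$ vertices of each difference uncovered. So $B\Delta C$ is covered by at most $1+2(t-1)=s$ other edges, which is again impossible.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exc}]
We may assume that $\cH$ and $\cH'$ are as in Lemma~\ref{lem:struct}. For a $(k-2)$-set $U$, consider the link $\{E\setminus U:U\subseteq E\in\cH'\}$. It is linear by Lemma~\ref{lem:struct}(i), and it has no triangle by Lemma~\ref{lem:struct}(ii). Its edges have size $r-k+2\ge3$.

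Choosing three vertices from each edge of the link gives a linear $3$-graph with no triangle and with the same number of edges. By Lemma~\ref{lem:RS}, every link therefore has $o(n^2)$ edges, uniformly in $U$. Summing over $U$ gives $|\cH'|=o(n^k)$. Hence $|\cH|\le|\cH'|+2\binom n{k-1}=o(n^k)$.
\end{proof}

\subsection{The case $k=2$}

\begin{proof}[Proof of Theorem~\ref{thm:95}]
Here $s=2r-3$, $t=r-1$, and $k=2$. Write $f:=f_r(n,5r-6,5)$. A matching shows that $f\ge\lfloor n/r\rfloor$.

We first prove $C_s(n,r)=O(f)$. We may assume that $\cH$ and $\cH'$ are as in Lemma~\ref{lem:struct}, so $\cH'$ is linear and has no triangle. Suppose that five of its edges span at most $5r-6$ vertices, and label them as in Lemma~\ref{lem:five}. The edges $A_1,A_2,A_3$ leave at most $r-3$ vertices of each of $B$ and $C$ uncovered. By Lemma~\ref{lem:clean}(ii), $B\cup C$ is then covered by at most $3+2(r-3)=s$ other edges, a contradiction. Hence $|\cH'|\le f$ and $|\cH|\le f+2n=O(f)$.

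Next we prove $C_s(n,r)=\Omega(f)$. Let $\cG$ be a $(5r-6,5)$-free $r$-graph on $n$ vertices with $f$ edges. Five edges through a common pair would span at most $5r-8$ vertices, so each edge shares two or more vertices with at most $3\binom r2$ others. A greedy choice gives a linear subhypergraph $\cG_1$ with $\Omega(f)$ edges.

Two triangles of $\cG_1$ with exactly one common edge would span at most $2(3r-3)-r=5r-6$ vertices. So if $\{E,E',E''\}$ is a triangle, then every triangle containing $E$ also contains $E'$ or $E''$. By linearity, two given edges lie in at most $(r-1)^2$ triangles. Thus each edge lies in at most $2(r-1)^2$ triangles, and a second greedy choice gives $\cG_2\subseteq\cG_1$ with $\Omega(f)$ edges and no triangle.

We claim that $\cG_2$ is $s$-cancellative. Suppose that $B\Delta C\subseteq A_1\cup\cdots\cup A_{2r-3}$ for distinct edges of $\cG_2$. By linearity, each $A_v$ contains at most one vertex of $B$ and at most one vertex of $C$. If $B$ and $C$ meet, then $|B\Delta C|=2r-2$. So some $A_v$ contains two vertices of $B\Delta C$ and forms a triangle with $B$ and $C$. If $B$ and $C$ are disjoint, then at least three of the $A_v$ contain two vertices of $B\cup C$. Together with $B$ and $C$, three such edges span at most $2r+3(r-2)=5r-6$ vertices. Both outcomes are impossible, which proves the claim.

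Finally, choose a triple inside each edge of $\cG$. No triple is chosen five times, since the five edges would span at most $5r-12$ vertices. The chosen triples form a $(9,5)$-free $3$-graph, because five of them on at most nine vertices would give five edges of $\cG$ on at most $9+5(r-3)=5r-6$ vertices. Hence $f\le4f_3(n,9,5)$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AS}
N.~Alon and A.~Shapira.
On an extremal hypergraph problem of Brown, Erd\H{o}s and S\'os.
\emph{Combinatorica}, 26:627--645, 2006.

\bibitem{Behrend}
F.~A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 32:331--332, 1946.

\bibitem{Bollobas}
B.~Bollob\'as.
Three-graphs without two triples whose symmetric difference is contained in a third.
\emph{Discrete Math.}, 8:21--24, 1974.

\bibitem{BES}
W.~G. Brown, P.~Erd\H{o}s, and V.~T. S\'os.
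Some extremal problems on $r$-graphs.
In \emph{New Directions in the Theory of Graphs}, pages 53--63. Academic Press, 1973.

\bibitem{EFR}
P.~Erd\H{o}s, P.~Frankl, and V.~R\"odl.
The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent.
\emph{Graphs Combin.}, 2:113--121, 1986.

\bibitem{FF}
P.~Frankl and Z.~F\"uredi.
Union-free hypergraphs and probability theory.
\emph{European J. Combin.}, 5:127--131, 1984.

\bibitem{FS}
J.~F\"uhrer and J.~Solymosi.
Caps and wickets.
arXiv preprint, 2024.

\bibitem{Furedi}
Z.~F\"uredi.
2-cancellative hypergraphs and codes.
\emph{Combin. Probab. Comput.}, 21:159--177, 2012.

\bibitem{GS}
G.~Ge and C.~Shangguan.
Sparse hypergraphs: new bounds and constructions.
\emph{J. Combin. Theory Ser. B}, 147:96--132, 2021.

\bibitem{GJ}
W.~T. Gowers and B.~Janzer.
Generalizations of the Ruzsa--Szemer\'edi and rainbow Tur\'an problems for cliques.
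\emph{Combin. Probab. Comput.}, 30:591--608, 2021.

\bibitem{GL}
W.~T. Gowers and J.~Long.
The length of an $s$-increasing sequence of $r$-tuples.
\emph{Combin. Probab. Comput.}, 30:686--721, 2021.

\bibitem{Keevash}
P.~Keevash.
Hypergraph Tur\'an problems.
In \emph{Surveys in Combinatorics 2011}, pages 83--139. Cambridge University Press, 2011.

\bibitem{KSW}
X.~Kong, C.~Shangguan, and X.~Wang.
A near-quadratic lower bound for the Brown--Erd\H{o}s--S\'os $(9,6)$-problem.
arXiv:2611.05261.

\bibitem{LSZ}
M.~Liu, C.~Shangguan, and C.~Zhang.
Extremal problems for cancellative and locally thin hypergraphs.
arXiv:2609.08858.

\bibitem{MN}
B.~M\'oricz and Z.~L. Nagy.
Linear hypergraphs without triangles and wickets via finite geometry.
arXiv:2612.50041.

\bibitem{RS}
I.~Z. Ruzsa and E.~Szemer\'edi.
Triple systems with no six points carrying three triangles.
In \emph{Combinatorics (Keszthely, 1976), Vol.~II}, pages 939--945. North-Holland, 1978.

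\bibitem{ST}
C.~Shangguan and I.~Tamo.
New Tur\'an exponents for two extremal hypergraph problems.
\emph{SIAM J. Discrete Math.}, 34:2338--2345, 2020.

\bibitem{Tolhuizen}
L.~M. Tolhuizen.
New rate pairs in the zero-error capacity region of the binary multiplying channel without feedback.
\emph{IEEE Trans. Inform. Theory}, 46:1043--1046, 2000.

\bibitem{Vajpeyi}
V.~Vajpeyi.
Extremal bounds for the Gowers--Long problem through norm graphs.
arXiv:2612.42094.

\bibitem{WG}
X.~Wei and G.~Ge.
Separating hash families with large universe II.
arXiv:2610.41353.

\end{thebibliography}
}

\end{document}
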